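\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\scrN}{\mathscr{N}}
\newcommand{\sfF}{\mathsf{F}}
\newcommand{\dw}{\mathsf{d}_2}
\newcommand{\e}{\varepsilon}
\newcommand{\ls}{\lesssim}
\newcommand{\pa}{\partial}
\newcommand{\av}[1]{\langle #1\rangle}

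\title[Sharp overdamped limit in the full Riesz range]{Sharp overdamped limit for kinetic Vlasov--Fokker--Planck equations in the full Riesz range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We quantify the overdamped limit from the kinetic Vlasov--Fokker--Planck equation to the aggregation-diffusion equation for a class of interactions that contains every Riesz potential $\pm|x|^{-\alpha}$ with $0<\alpha<d$, attractive or repulsive. The data may be large and ill-prepared. On any compact subinterval of the lifespan of the limiting solution, and for large friction $\gamma$, the kinetic solution exists and its spatial density lies within $O(\gamma^{-1})$ of the limit in the 2-Wasserstein distance. If the data have one spatial derivative in suitable weighted norms, the error is $O(\gamma^{-1}\|m_0\|+\gamma^{-2})$, where $m_0$ is the initial momentum. Both orders are optimal. The proof combines smoothing estimates that are uniform in $\gamma$ with an exactly damped equation for the defect in Fick's law.
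\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We study the kinetic Vlasov--Fokker--Planck equation
\begin{equation}\label{eq:kin}
\pa_t\mu_t^\gamma+\gamma\,v\cdot\nabla_x\mu_t^\gamma+\gamma\,\sfF(x,\rho_t^\gamma)\cdot\nabla_v\mu_t^\gamma=\gamma^2\,\nabla_v\cdot(\nabla_v\mu_t^\gamma+v\mu_t^\gamma),\qquad (x,v)\in\R^d\times\R^d,
\end{equation}
in dimension $d\ge1$ and for large friction $\gamma$. The unknown $\mu_t^\gamma$ is a probability density, $\rho_t^\gamma=\int\mu_t^\gamma\,dv$ is its spatial marginal, and
\[
\sfF(\cdot,\rho)=-\nabla\Phi-\nabla K\star\rho
\]
is the force generated by an external potential $\Phi$ and an interaction potential $K$. Our aim is to determine how fast $\rho^\gamma$ approaches the solution of the aggregation-diffusion equation
\begin{equation}\label{eq:lim}
\pa_t\rho_t+\nabla\cdot\bigl(\rho_t\,\sfF(\cdot,\rho_t)\bigr)=\Delta\rho_t .
\end{equation}
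The main examples are the Riesz potentials $K=\pm|x|^{-\alpha}$. When $\alpha\ge d-1$, the kernel $\nabla K$ is not locally integrable. When $\alpha>d-1$, the force is less regular than the density that creates it.

\subsubsection*{Formal derivation from the particle dynamics}
Equation \eqref{eq:kin} governs the law of the process
\[
dX_t=\gamma V_t\,dt,\qquad dV_t=\gamma\,\sfF(X_t,\rho_t^\gamma)\,dt-\gamma^2V_t\,dt+\sqrt2\,\gamma\,dB_t .
\]
Combining the two equations gives
\begin{equation}\label{eq:kramers}
X_t+\frac{V_t}{\gamma}=X_0+\frac{V_0}{\gamma}+\int_0^t\sfF(X_s,\rho_s^\gamma)\,ds+\sqrt2\,B_t .
\end{equation}
Without the terms in $V/\gamma$, this is the diffusion associated with \eqref{eq:lim}, so trajectories should differ by $O(\gamma^{-1})$. After a time of order $\gamma^{-2}$, however, the velocity is nearly a centred Gaussian given the position. One therefore expects the only first-order effect on the \emph{law} to come from the initial momentum $m_0^\gamma=\int v\,\mu_0^\gamma\,dv$.

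\subsubsection*{Earlier work and novelty}
The change of variables in \eqref{eq:kramers} goes back to Kramers \cite{Kr}. Convergence without a rate was proved in \cite{DLPS} for smooth interactions and in \cite{PS,Go,EM} for Coulomb interactions. Global-in-time rates are known in weakly nonlinear or perturbative Coulomb regimes \cite{HeR,Zh}. For large data, three results are closest to ours.

Choi and Tse \cite[Theorem 1.5]{CT} obtained the rate $\gamma^{-1}$ in the 2-Wasserstein distance on a short time interval. Their data have one spatial derivative in a weighted $L^p$ space with $p>d$. They assume $\nabla K\in L^q_{loc}$ for some $q>1$, and in addition that $\nabla^2K$ is locally integrable, or that $K$ is positive definite, or that $K$ is Newtonian. For Riesz potentials this means $\alpha<d-1$ in the repulsive case and $\alpha\le d-2$ in the attractive case.

Blaustein \cite{Bl} reached arbitrary finite times for the repulsive Coulomb interaction. He proved strong convergence at the rate $\gamma^{-(p-d)/(p-1)}$ for data with fractional spatial regularity in $L^p$, $p>d$.

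Choi and Jung \cite{CJu} treated repulsive Riesz potentials with $d-2\le\alpha<d$ and $\Phi=0$ by relative entropy. For well-prepared data, and a classical limit with $\nabla\log\rho+\nabla K\star\rho$ bounded and Lipschitz, they obtained the rate $\gamma^{-1}$ in $L^1$. They also obtained the rate $\gamma^{-2}$ in $L^2(0,T;H^{-\beta})$ for $\beta>d/2+1$. Their result applies to given weak entropy solutions, whose global existence they note to be open for $\alpha>d-1$.

Here we cover all $\alpha<d$ with both signs, for ill-prepared data, on the whole lifespan of the limit. The existence of the kinetic solution is part of the conclusion. For the kernels of \cite{CT} we need neither a structural condition on $K$ nor any derivative of the data. For data with one spatial derivative, we prove the rate $\gamma^{-2}$ in the 2-Wasserstein distance, and in strong norms at positive times, as soon as the initial momentum is $O(\gamma^{-1})$. The initial velocities need not be close to Maxwellian.

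\subsubsection*{Notation}
We identify measures with their densities. We write $\cP_2$ for the probability measures with finite second moment, $\dw$ for the 2-Wasserstein distance, and $q'$ for the conjugate exponent of $q$. Further, $\scrN(v)=(2\pi)^{-d/2}e^{-|v|^2/2}$ and $\av f=\int f\,dv$. With $H=\Phi(x)+|v|^2/2$ we set, as in \cite{PS,CT},
\[
\|f\|_{L^q_H}^q=\iint|f|^qe^{(q-1)H}\,dxdv,\qquad \|\rho\|_{L^q_\Phi}^q=\int|\rho|^qe^{(q-1)\Phi}\,dx .
\]
For $q=1$ these are the usual $L^1$ norms.

\subsubsection*{Outline of methodology}
The modulated interaction energy used in \cite{CT,CJu} has the wrong sign for attractive potentials, and we do not use it. Our argument has three parts.
\begin{enumerate}[label=(\roman*)]
\item \emph{Smoothing, uniformly in $\gamma$.} A bounded force produces almost two derivatives in $v$, and averaging in $v$ converts them into almost one derivative of the density. The time singularity is the same as for the heat equation.
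\item \emph{An intermediate system.} We solve the linear kinetic equation driven by the force of the limiting solution. Its defect in Fick's law satisfies an equation with damping rate $\gamma^2$.
\item \emph{A Volterra inequality} compares the nonlinear solution with the intermediate one and accounts for the initial layer.
\end{enumerate}
The estimates in (i) come from an integration by parts formula of Bismut--Driver type; see \cite{GW,Wa} for such formulas for degenerate diffusions. The idea that velocity regularity of a source can compensate for a lost spatial derivative is due to Han-Kwan and Rousset \cite{HR}. For the local theory of singular Vlasov equations, see also \cite{Ch,CJe}. The computation in (ii) is in the spirit of the commutator calculus of \cite{Vi}.

\subsection{Main assumptions and results}
Fix $p\in[2,\infty)$ and $\theta\in[0,1)$, and put
\[
\kappa=\frac{1+\theta}{2}\in[\tfrac12,1).
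\]
Let $W^{\theta,p}$ be the Sobolev--Slobodeckij space, with $W^{0,p}=L^p$, and let $W^{-\theta,p'}$ be its dual. We assume:
\begin{enumerate}
\item[($\mathbf A_\Phi$)] $\Phi\ge0$, and $\nabla\Phi$ is Lipschitz with constant $L$;
\item[($\mathbf A_K$)] $K$ is a distribution with $\nabla K\in L^\infty(\R^d)+W^{-\theta,p'}(\R^d)$.
\end{enumerate}
Then $\cG[\rho]:=-\nabla K\star\rho$ is a continuous gradient field, and
\begin{equation}\label{eq:force}
\|\cG[\rho]\|_{L^\infty}\le c_K\|\rho\|_{\cY},\qquad \cY:=L^1\cap W^{\theta,p}.
\end{equation}

We measure the data on scales built from the following spaces, with their natural norms:
\begin{gather*}
\cV=\{f: f,\nabla_vf,\nabla_v^2f\in L^p_H\},\qquad \cW=\{f\in\cV:\nabla_xf\in L^p_H\},\\
\cB=\{\rho:\rho,\nabla\rho\in L^p_\Phi\}.
\end{gather*}
For $\theta>0$ we define, by real interpolation \cite{BL},
\[
\cV_\theta=L^1\cap(L^p_H,\cV)_{\theta,p},\qquad \cW_\theta=L^1\cap(L^p_H,\cW)_{\theta,p},\qquad \cB_\theta=L^1\cap(L^p_\Phi,\cB)_{\theta,p}.
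\]
For $\theta=0$ we set $\cV_0=\cW_0=L^1\cap L^p_H$ and $\cB_0=L^1\cap L^p_\Phi$, and we write $\|\cdot\|_0$ for these norms. Thus $\cW_\theta$ asks for $\theta$ derivatives in $x$ and $2\theta$ derivatives in $v$, and it contains $L^1\cap\cW$. The maps $f\mapsto\av f$ and $\rho\mapsto\rho\scrN$ are bounded between $\cW_\theta$ and $\cB_\theta$. Since $\Phi\ge0$, we have $\cB_\theta\subset\cY$.

\begin{definition}
A \emph{regular solution} of \eqref{eq:kin} or \eqref{eq:lim} on $[0,T]$ is a distributional solution in $\mathcal C([0,T];\cP_2)$ whose spatial density is bounded in $\cY$.
\end{definition}

Every $\rho_0\in\cP_2\cap\cB_\theta$ generates a unique regular solution of \eqref{eq:lim} on a maximal interval $[0,T^*)$; see Proposition~\ref{prop:wp}. Our first result is the following.

\begin{theorem}\label{thm:first}
Assume $(\mathbf A_\Phi)$ and $(\mathbf A_K)$. Let $\rho$ be the maximal regular solution of \eqref{eq:lim} with datum $\rho_0\in\cP_2\cap\cB_\theta$, and let $T<T^*$ and $M>0$. There are $\gamma_0,\delta_0,C>0$ with the following property. If $\gamma\ge\gamma_0$ and $\mu_0^\gamma\in\cP_2$ satisfies
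\begin{equation}\label{eq:data}
\|\mu_0^\gamma\|_{\cW_\theta}+\iint(|x|^2+|v|^2)\,d\mu_0^\gamma\le M,\qquad \dw(\rho_0^\gamma,\rho_0)\le\delta_0,
\end{equation}
then \eqref{eq:kin} has a unique regular solution on $[0,T]$, and
\begin{equation}\label{eq:main1}
\sup_{0\le t\le T}\dw(\rho_t^\gamma,\rho_t)\le C\Bigl(\dw(\rho_0^\gamma,\rho_0)+\frac1\gamma\Bigr).
\end{equation}
If $\rho_0^\gamma=\rho_0$, then also
\begin{equation}\label{eq:strong1}
\|\mu_t^\gamma-\rho_t\scrN\|_{L^1\cap L^p_H}+\|\rho_t^\gamma-\rho_t\|_{W^{\theta,p}}\le\frac{C}{\gamma\,t^{\kappa}},\qquad 0<t\le T.
\end{equation}
\end{theorem}

Our second result shows that the first-order error comes only from the initial momentum. Put
\[
\|g\|_*^2=\iint\frac{|g|^2}{\rho_0^\gamma\,\scrN}\,dxdv,\qquad
\Lambda=\frac{\|m_0^\gamma\scrN\|_{L^p_H}+\|m_0^\gamma\scrN\|_*}{\gamma}+\frac1{\gamma^2}.
\]

\begin{theorem}\label{thm:second}
In the setting of Theorem~\ref{thm:first}, suppose in addition that
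\begin{equation}\label{eq:data2}
\|\nabla_x\mu_0^\gamma\|_{L^p_H}+\|\mu_0^\gamma\|_*+\|\nabla_x\mu_0^\gamma\|_*\le M .
\end{equation}
Then
\begin{equation}\label{eq:main2}
\sup_{0\le t\le T}\dw(\rho_t^\gamma,\rho_t)\le C\bigl(\dw(\rho_0^\gamma,\rho_0)+\Lambda\bigr).
\end{equation}
If $\rho_0^\gamma=\rho_0$, then also
\begin{equation}\label{eq:strong2}
\|\rho_t^\gamma-\rho_t\|_{L^1\cap W^{\theta,p}}\le C\bigl(e^{-(1-\theta)\gamma^2t/2}+\Lambda\,t^{-\kappa}\bigr),\qquad 0<t\le T.
\end{equation}
\end{theorem}

For a product $\mu_0^\gamma=\rho_0(x)\nu(v)$, the bounds on $\|\cdot\|_*$ say that $\rho_0$ has finite Fisher information and that $\int\nu^2/\scrN<\infty$. If $\nu$ has mean zero, the right-hand side of \eqref{eq:main2} is $C\gamma^{-2}$.

\begin{remark}[Admissible potentials]
Let $K=\pm|x|^{-\alpha}$ with $-1\le\alpha<d$, where $\alpha=0$ stands for $\pm\log|x|$. Away from the origin $\nabla K$ is bounded. Near the origin $K\in W^{1-\theta,p'}$ provided
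\[
\theta>\alpha+1-d+\frac dp .
\]
So $(\mathbf A_K)$ holds with $\theta=0$ and large $p$ if $\alpha<d-1$, and with some $\theta<1$ and large $p$ if $d-1\le\alpha<d$. Linear combinations are also allowed. The exponent $d$ is the natural endpoint. After normalization it corresponds to $K=\pm c\,\delta$, and for the attractive sign \eqref{eq:lim} is then backward parabolic wherever $\rho>1/c$.
\end{remark}

\begin{remark}[Comparison with \cite{CT}]
If $\nabla K\in L^q+L^\infty$ with $q>1$, we may take $\theta=0$ and any finite $p\ge\max\{2,q'\}$. Then \eqref{eq:data} asks only for bounds on $\|\mu_0^\gamma\|_{L^p_H}$ and on the second moment. This covers the kernels of \cite[Theorem 1.5]{CT}, and also merely bounded $\nabla K$. The assumption $\rho_0\in\cB_0$ is automatic when $\rho_0^\gamma\to\rho_0$. On a short time interval, \eqref{eq:main1} holds for all $\gamma\ge1$ and without the condition involving $\delta_0$. Indeed, Proposition~\ref{prop:wp} gives existence there, and in the excluded cases \eqref{eq:main1} follows from the moment bounds.
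\end{remark}

\begin{remark}[Lifespan]
By Proposition~\ref{prop:wp}, $T^*$ is finite only if $\|\rho_t\|_{L^p}$ blows up. For the repulsive potentials $K=|x|^{-\alpha}$ with $0<\alpha<d$, this does not happen. In that case $\nabla\cdot\cG[\rho]=c(-\Delta)^s\rho$ with $c>0$ and $s=(\alpha+2-d)/2<1$. We have $\int\rho^p(-\Delta)^s\rho\ge0$, by positivity if $s\le0$ and by symmetrization if $s>0$. Hence $\frac d{dt}\|\rho_t\|_{L^p}^p\le(p-1)dL\|\rho_t\|_{L^p}^p$, and $T$ is arbitrary in both theorems.
\end{remark}

\begin{remark}[Optimality]
Let $K$ be any even admissible potential, $\Phi=|x|^2/2$, and $\mu_0^\gamma=\scrN(x-x_0)\scrN(v-v_0)$. The interaction does not move the centre of mass $c(t)=\int x\,d\rho_t^\gamma$. So $\gamma^{-2}c''+c'+c=0$, with $c(0)=x_0$ and $c'(0)=\gamma v_0$, while $\int x\,d\rho_t=e^{-t}x_0$. For fixed $t>0$ this gives
\[
\dw(\rho_t^\gamma,\rho_t)\ge|c(t)-e^{-t}x_0|=e^{-t}\Bigl|\frac{v_0}\gamma+\frac{(1-t)x_0}{\gamma^2}\Bigr|+O(\gamma^{-3}).
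\]
Thus \eqref{eq:main1} is sharp, and neither term of $\Lambda$ can be improved.
\end{remark}

\begin{remark}[Limitations]
Our constants depend on $T$, and we prove nothing uniformly in time. We also do not treat data that only have finite entropy, so the results of \cite{CJu} on weak entropy solutions are not contained in ours.
\end{remark}

\subsubsection*{Outline of the paper}
Section~\ref{sec:unif} contains the estimates that are uniform in $\gamma$. Section~\ref{sec:lim} treats the regularity and stability of the limiting equation, and Section~\ref{sec:inter} the intermediate system. Theorems~\ref{thm:first} and~\ref{thm:second} are proved in Sections~\ref{sec:first} and~\ref{sec:second}. Well-posedness is proved in Appendix~\ref{app}.

\section{Uniform-in-$\gamma$ estimates in weighted Sobolev spaces}\label{sec:unif}

From now on $\e=1/\gamma\le1$ and $a(t)=1-e^{-t/\e^2}$. All times lie in a fixed interval $[0,T']$. The constants hidden in $\ls$ may depend on $d,p,\theta,\Phi,K,T'$, on $M$, and on the bound $R$ for the forces introduced below. They never depend on $\e$.

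We use the singular Gr\"onwall lemma \cite[Lemma 7.1.1]{He}: for integrable $y,A\ge0$,
\begin{equation}\label{eq:gronwall}
y(t)\ls A(t)+\int_0^t\frac{y(s)}{(t-s)^\kappa}\,ds\quad\Longrightarrow\quad y(t)\ls A(t)+\int_0^t\frac{A(s)}{(t-s)^\kappa}\,ds .
\end{equation}
Splitting the integrals at $t/2$ shows that, for $0\le\beta<1$ and $c>0$,
\begin{equation}\label{eq:conv}
\int_0^t\frac{s^{-\beta}}{(t-s)^\kappa}\,ds\ls t^{-\beta},\qquad\int_0^t\frac{e^{-cs/\e^2}}{(t-s)^\kappa}\,ds\ls\e^2t^{-\kappa}.
\end{equation}
We also need the weighted inequality
\begin{equation}\label{eq:hardy}
\|\rho\nabla\Phi\|_{L^p_\Phi}\ls\|\rho\|_{L^p_\Phi}+\|\nabla\rho\|_{L^p_\Phi},
\end{equation}
and the phase-space version obtained by integrating it in $v$. It follows by Young's inequality from
\[
(p-1)\int|\rho|^p|\nabla\Phi|^pe^{(p-1)\Phi}=-\int\nabla\cdot\bigl(|\rho|^p|\nabla\Phi|^{p-2}\nabla\Phi\bigr)e^{(p-1)\Phi}.
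\]

\subsection{The kinetic semigroup}
Let $S_t$ be the solution operator of \eqref{eq:kin} with $K=0$. Its adjoint $S_t^*$ is the Markov semigroup of the Langevin process $Z_t=(X_t,V_t)$. The measure $e^{-H}dxdv$ is invariant, so $S_t$ is a contraction on every $L^q_H$.

In the proofs of this section we assume that $\Phi$ is smooth with bounded derivatives of order at least two, and that the operators act on test functions. This is no restriction. Mollifying $\Phi$ with an even kernel changes $\Phi$ and $\nabla\Phi$ by uniformly small amounts and does not increase $L$. The semigroups then converge strongly in $L^1$ by Girsanov's theorem. Our constants involve $\Phi$ only through $L$, so the estimates pass to the limit and extend by density.

\begin{lemma}\label{lem:shift}
For $h\in\mathcal C^2([0,t];\R^d)$, set
\[
D_s=h(s)\cdot\nabla_x+\e h'(s)\cdot\nabla_v,\qquad\xi_s(x)=\e^2h''(s)+h'(s)+\nabla^2\Phi(x)h(s).
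\]
Then
\begin{equation}\label{eq:shift}
D_tS_tf-S_tD_0f=E_hf:=\frac1\e\int_0^tS_{t-s}\bigl(\xi_s\cdot\nabla_vS_sf\bigr)\,ds,
\end{equation}
and for $1\le q<\infty$,
\[
\|E_hf\|_{L^q_H}\le C_q\Bigl(\int_0^t\|\xi_s\|_{L^\infty}^2\,ds\Bigr)^{1/2}\|f\|_{L^q_H}.
\]
\end{lemma}

\begin{proof}
Let $\cK_0=\pa_s+\e^{-1}(v\cdot\nabla_x-\nabla\Phi\cdot\nabla_v)-\e^{-2}\nabla_v\cdot(\nabla_v+v)$. Then
\[
[\cK_0,\nabla_x]=\e^{-1}\nabla^2\Phi\,\nabla_v,\qquad[\cK_0,\nabla_v]=-\e^{-1}\nabla_x+\e^{-2}\nabla_v .
\]
Hence $[\cK_0,D_s]=\e^{-1}\xi_s\cdot\nabla_v$, and \eqref{eq:shift} is Duhamel's formula.

For a test function $\varphi$, It\^o's formula gives
\[
\varphi(Z_t)=S_t^*\varphi(Z_0)+\frac{\sqrt2}{\e}\int_0^t\nabla_vS_{t-s}^*\varphi(Z_s)\cdot dB_s .
\]
Integrating by parts in $v$ and using It\^o's isometry, we get
\[
\iint\varphi\,E_hf=-\frac1{\sqrt2}\int f(z)\,\E_z\Bigl[\varphi(Z_t)\int_0^t\xi_s(X_s)\cdot dB_s\Bigr]dz .
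\]
By the H\"older and Burkholder--Davis--Gundy inequalities, the expectation is bounded by
\[
C_q\Bigl(\int_0^t\|\xi_s\|_{L^\infty}^2ds\Bigr)^{1/2}\bigl(S_t^*|\varphi|^{q'}\bigr)^{1/q'},
\]
with $\|\varphi\|_{L^\infty}$ as last factor if $q=1$. By invariance, the last factor has the same norm as $\varphi$ in $L^{q'}(e^{-H})$. This space is dual to $L^q_H$, and the estimate follows.
\end{proof}

\begin{lemma}\label{lem:ops}
With all norms taken in $L^q_H$, $q\in\{1,p\}$, we have
\begin{gather}
\|S_t\nabla_v\|\ls\e t^{-1/2},\qquad\|\nabla_vS_t\|\ls1+\e t^{-1/2},\label{eq:v}\\
\|S_t\nabla_x\|+\|\nabla_xS_t\|\ls t^{-1/2}(1+\e^2/t),\label{eq:x}\\
\|S_t(\nabla_v-\e\nabla_x)\|\ls e^{-t/\e^2}+\e^2\qquad\text{for }t\ge\e^2,\label{eq:damp}\\
\|\nabla\av{S_tf}\|_{L^q_\Phi}\ls(\e/t)\|\nabla_vf\|+t^{-1/2}\|f\|,\label{eq:avg}\\
\|\nabla_xS_tf\|\ls\|\nabla_xf\|+\|f\|,\label{eq:xprop}\\
\|\nabla_v^2S_t\|\ls1+\e^2/t.\label{eq:vv}
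\end{gather}
Moreover, $\|S_tf\|_{\cW}\ls\|f\|_{\cW}$.
\end{lemma}

\begin{proof}
Let $\omega$ be a unit vector. Let $\chi(s)=\chi_1(s/t)$, where $\chi_1$ is smooth, equals $1$ near $0$, and vanishes near $1$. We apply Lemma~\ref{lem:shift} to the following paths. In the first row we use $\e^2a''+a'=0$, $\e^2a'\le1$ and $\e^2a\le t$.
\[
\begin{array}{l|l|l|l}
h(s)&D_0&D_t&|\xi_s|\ls\\\hline
\e a\chi\,\omega&\omega\cdot\nabla_v&0&\e/t\\
\e^{-1}(s-t)(1-\chi)\omega,\ t\le\e^2&0&\omega\cdot\nabla_v&\e/t\\
\chi\,\omega&\omega\cdot\nabla_x&0&t^{-1}(1+\e^2/t)\\
(1-\chi)\omega&0&\omega\cdot\nabla_x&t^{-1}(1+\e^2/t)\\
-\e e^{-s/\e^2}\omega&\omega\cdot(\nabla_v-\e\nabla_x)&e^{-t/\e^2}D_0&\e e^{-s/\e^2}\\
(s/t)\,\omega&(\e/t)\,\omega\cdot\nabla_v&\omega\cdot\nabla_x+D_0&1/t\\
\omega&\omega\cdot\nabla_x&\omega\cdot\nabla_x&1
\end{array}
\]
The first two rows give \eqref{eq:v}; for the second bound and $t>\e^2$, write $S_t=S_{\e^2}S_{t-\e^2}$. The next two rows give \eqref{eq:x}. The fifth gives \eqref{eq:damp}, because $\|(\nabla_v-\e\nabla_x)S_t\|\ls1$ for $t\ge\e^2$. The sixth gives \eqref{eq:avg}, because $\av{\nabla_vS_tf}=0$. The last gives \eqref{eq:xprop}.

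Now let $t\le\e^2$ and $h(s)=\e^{-1}(s-t)\omega$, so that $|\xi_s|\ls\e^{-1}$. This yields
\begin{equation}\label{eq:comm}
\nabla_vS_t=S_t\nabla_v-(t/\e)S_t\nabla_x+E,\qquad\|E\|\ls1 .
\end{equation}
By the integral formula in \eqref{eq:shift} and by \eqref{eq:v},
\[
\|\nabla_vE\|\ls\e^{-2}\int_0^t\frac{\e}{\sqrt{t-s}}\,\frac\e{\sqrt s}\,ds\ls1 .
\]
Differentiating \eqref{eq:comm} in $v$ and using \eqref{eq:v}, we obtain
\begin{equation}\label{eq:vv2}
\|\nabla_v^2S_tf\|\ls\|\nabla_vS_t\nabla_vf\|+\sqrt t\,\|\nabla_xf\|+\|f\|.
\end{equation}
Replace $f$ by $S_tf$ and use \eqref{eq:v} and \eqref{eq:x}. This gives $\|\nabla_v^2S_{2t}\|\ls\e^2/t$, and \eqref{eq:vv} follows from the semigroup property.

It remains to bound $S_t$ on $\cW$. For $t\ge\e^2$, use \eqref{eq:v}, \eqref{eq:xprop} and \eqref{eq:vv}. For $t\le\e^2$, the first derivatives are controlled by \eqref{eq:xprop} and \eqref{eq:comm}. For the second derivatives we use \eqref{eq:vv2} together with
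\[
\nabla_vS_t\nabla_vf=S_t\nabla_v^2f-(t/\e)S_t\nabla_v\nabla_xf+E\nabla_vf .
\]
The middle term is $\ls\sqrt t\,\|\nabla_xf\|$ by \eqref{eq:v}.
\end{proof}

The nonlinear problem will be solved in the norm
\[
\|f\|_{\cX}:=\|f\|_{\cV_\theta}+\|\av f\|_{\cB_\theta}\ls\|f\|_{\cW_\theta}.
\]
Multiplication by a bounded function of $x$ is bounded on $L^1$, $L^p_H$ and $\cV$, and hence on $\cV_\theta$. For this reason, estimate \eqref{eq:key} below applies to forces that are merely bounded.

\begin{proposition}\label{prop:smooth}
We have $\|S_tf\|_{\cW_\theta}\ls\|f\|_{\cW_\theta}$ and
\begin{equation}\label{eq:key}
\|\e^{-1}S_t\nabla_v\cdot g\|_{\cX}\ls t^{-\kappa}\|g\|_{\cV_\theta}.
\end{equation}
For $t\ge\e^2$ we also have $\|S_tf\|_{\cW}\ls t^{-1/2}\|f\|_{L^p_H}$ and
\begin{equation}\label{eq:late}
\|\e^{-1}S_t\nabla_v\cdot g\|_{\cW_\theta}+\|S_t\nabla_x\cdot g\|_{\cW_\theta}\ls t^{-\kappa}\|g\|_0 .
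\end{equation}
\end{proposition}

\begin{proof}
The first bound follows by interpolation. For $t\ge\e^2/2$, Lemma~\ref{lem:ops} gives $\|S_t\|_{L^p_H\to\cW}\ls t^{-1/2}$, and hence $\|S_t\|_{\cW_0\to\cW_\theta}\ls t^{-\theta/2}$. Writing $S_t=S_{t/2}S_{t/2}$ and using \eqref{eq:v} and \eqref{eq:x}, we get \eqref{eq:late}. This also proves \eqref{eq:key} for $t\ge\e^2$.

Let $t\le\e^2$ and $u=\e^{-1}S_t\nabla_v\cdot g$. By \eqref{eq:v}, $\|u\|_{L^q_H}\ls t^{-1/2}\|g\|_{L^q_H}$ for $q\in\{1,p\}$. By \eqref{eq:v}, \eqref{eq:vv} and \eqref{eq:avg},
\[
\|u\|_{\cV}\ls\frac\e t\|g\|_{\cV},\qquad\|\av u\|_{\cB}\ls\Bigl(\frac1t+\frac1{\e\sqrt t}\Bigr)\|g\|_{\cV}.
\]
Both are $\ls t^{-1}\|g\|_{\cV}$. Interpolation gives the factor $t^{-(1-\theta)/2}t^{-\theta}=t^{-\kappa}$.
\end{proof}

\subsection{The overdamped semigroup and the velocity relaxation}
Let $P_t$ be the solution operator of \eqref{eq:lim} with $K=0$.

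\begin{lemma}\label{lem:heat}
The operators $P_t$ are uniformly bounded on $\cB_\theta$ and on $\cY$. For $1<r<\infty$,
\begin{gather*}
\|P_t\nabla\cdot g\|_{\cB_\theta}\ls t^{-\kappa}\|g\|_0,\qquad\|P_t\nabla\cdot g\|_{L^1\cap W^{\theta,r}}\ls t^{-\kappa}\|g\|_{L^1\cap L^r},\\
\|P_t\nabla\cdot g\|_0\ls t^{-1/2}\|g\|_0,\qquad\|P_t\nabla\cdot g\|_{\cY}\ls t^{-1/2}\|g\|_{\cY}.
\end{gather*}
\end{lemma}

\begin{proof}
The analogue of \eqref{eq:shift} is
\[
h(t)\cdot\nabla P_t\rho-P_t(h(0)\cdot\nabla\rho)=\int_0^tP_{t-s}\nabla\cdot(\xi_sP_s\rho)\,ds,\qquad\xi=h'+\nabla^2\Phi\,h .
\]
The proof of Lemma~\ref{lem:shift} bounds the right-hand side in $L^q_\Phi$, since $P_te^{-\Phi}=e^{-\Phi}$. It also bounds it in $L^q$, since $P_t1\le e^{dLt}$. Take $h=(s/t)\omega$, $(1-s/t)\omega$ and $\omega$. In each of these spaces we find
\[
\|\nabla P_t\|+\|P_t\nabla\|\ls t^{-1/2},\qquad\|\nabla P_t\rho\|\ls\|\nabla\rho\|+\|\rho\|,
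\]
and hence $\|\nabla P_t\nabla\|\ls t^{-1}$. The claims follow by interpolation.
\end{proof}

\begin{lemma}\label{lem:I}
There is a linear operator $\cI$, acting only in $v$, such that
\[
f=\av f\scrN+\nabla_v\cdot\cI f,\qquad\av{\cI f}=-\av{vf}.
\]
It is bounded on $L^q(\scrN^{1-q}dv)$ for $1<q<\infty$, and $\int|\cI f|\,dv\ls\int(1+|v|)|f|\,dv$.
\end{lemma}

\begin{proof}
Let $O_s$ be the semigroup generated by $\nabla_v\cdot(\nabla_v+v)$, and set
\[
\cI f=-\int_0^\infty(\nabla_v+v)O_sf\,ds .
\]
The identities follow from $O_sf\to\av f\scrN$ and $\av{vO_sf}=e^{-s}\av{vf}$. Let $\sigma^2=1-e^{-2s}$, and let $\zeta$ be a standard Gaussian vector. Mehler's formula gives
\[
(\nabla_v+v)O_sf=\scrN\,\frac{e^{-s}}{\sigma}\,\E\Bigl[\zeta\,\frac f\scrN(e^{-s}v+\sigma\zeta)\Bigr].
\]
By H\"older's inequality, this operator has norm at most $C_qe^{-s}/\sigma$ on $L^q(\scrN^{1-q})$. A change of variables bounds the $L^1$ norm of the same expression by $C\int(e^{-s}|v|+e^{-2s}/\sigma)|f|\,dv$. Both bounds are integrable in $s$.
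\end{proof}

\subsection{Linear and truncated equations}
Given a Borel field $G_t(x)$ with $|G|\le R$, put $b=G-\nabla\Phi$ and consider
\begin{equation}\label{eq:linear}
\cK f:=\pa_tf+\e^{-1}(v\cdot\nabla_xf+b\cdot\nabla_vf)-\e^{-2}\nabla_v\cdot(\nabla_vf+vf)=0 .
\end{equation}
The associated process satisfies
\begin{equation}\label{eq:sde}
\begin{aligned}
X_t&=X_0+\e a(t)V_0+\int_0^ta(t-s)\bigl(b_s(X_s)\,ds+\sqrt2\,dB_s\bigr),\\
V_t&=e^{-t/\e^2}V_0+\frac1\e\int_0^te^{-(t-s)/\e^2}\bigl(b_s(X_s)\,ds+\sqrt2\,dB_s\bigr).
\end{aligned}
\end{equation}
We also introduce the truncated force
\[
\cG_R[\rho]=\cG[\rho]\,\min\bigl\{1,R/\|\cG[\rho]\|_{L^\infty}\bigr\}.
\]
The truncation is $2$-Lipschitz in $L^\infty$. The next proposition is proved in Appendix~\ref{app}.

\begin{proposition}\label{prop:wp}
Consider initial data in $\cP_2$ whose second moment and $\cW_\theta$ norm (respectively $\cB_\theta$ norm) are at most $M$.
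\begin{enumerate}[label=\rm(\roman*)]
\item Equation \eqref{eq:linear} has a unique solution in $\mathcal C([0,T'];\cP_2)$, namely the law of \eqref{eq:sde}. Its second moment and its $\cX$ norm are $\ls1$, and
\begin{equation}\label{eq:duh}
f_t=S_tf_0-\frac1\e\int_0^tS_{t-s}\nabla_v\cdot(G_sf_s)\,ds .
\end{equation}
Two solutions $f,f'$ with forces $G,G'$ satisfy
\begin{equation}\label{eq:diff}
\|f_t-f_t'\|_{\cX}\ls\|S_t(f_0-f_0')\|_{\cX}+\int_0^t\frac{\|f_s-f_s'\|_{\cX}+\|G_s-G_s'\|_{L^\infty}}{(t-s)^\kappa}\,ds .
\end{equation}
The propagator of \eqref{eq:linear} is bounded on $\cV_0$, uniformly in $\e$.
\item There is a unique solution of \eqref{eq:linear} on $[0,T']$ with $G_t=\cG_R[\av{f_t}]$. There is $C_0$, independent of $R$, such that for $R\ge C_0M+1$ the truncation is inactive on an interval $[0,t_1]$. Here $t_1>0$ depends on $M$ and $R$ but not on $\e$. Regular solutions of \eqref{eq:kin} are unique.
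\item The same statements hold for $\pa_t\rho+\nabla\cdot(b\rho)=\Delta\rho$, with $\cB_\theta$ in place of $\cX$ and
\begin{equation}\label{eq:duh0}
\rho_t=P_t\rho_0-\int_0^tP_{t-s}\nabla\cdot(G_s\rho_s)\,ds .
\end{equation}
Thus \eqref{eq:lim} has a unique maximal regular solution. If $T^*<\infty$, then $\|\cG[\rho_t]\|_{L^\infty}$ and $\|\rho_t\|_{L^p}$ are both unbounded on $[0,T^*)$.
\end{enumerate}
Formulas \eqref{eq:duh} and \eqref{eq:duh0} hold for all data in $\cP_2\cap L^1$.
\end{proposition}

\section{Regularity and Wasserstein stability of the limiting equation}\label{sec:lim}

Let $\rho$ be a regular solution of \eqref{eq:lim} on $[0,T']$, with datum as in Proposition~\ref{prop:wp}. Write
\[
G_t=\cG[\rho_t],\qquad b=G-\nabla\Phi,\qquad J=b\rho-\nabla\rho,
\]
and suppose that $|G|\le R$. Then $\pa_t\rho+\nabla\cdot J=0$. By \eqref{eq:hardy} and the moment bound, $\|J_t\|_0\ls1+\|\nabla\rho_t\|_0$.

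\begin{lemma}\label{lem:reg}
We have
\[
\|\nabla b_t\|_{L^\infty}+\|\nabla\rho_t\|_0\ls t^{-1/2},\qquad\|\nabla\rho_t\|_0\ls1+\|\nabla\rho_0\|_0 .
\]
For $0\le\tau<t\le t+h\le T'$,
\begin{equation}\label{eq:time}
\|\rho_{t+h}-\rho_t\|_{\cB_\theta}\ls(t-\tau)^{-\kappa}\int_\tau^{\tau+h}\|J_s\|_0\,ds .
\end{equation}
\end{lemma}

\begin{proof}
For $y\in\R^d$, let $\rho^y=\rho(\cdot+y)$ and $\delta_y\rho=\rho^y-\rho$. The translate $\rho^y$ solves the linear equation with the bounded force $G+\delta_yb$. Hence \eqref{eq:duh0} gives
\[
\delta_y\rho_t=P_t\delta_y\rho_0-\int_0^tP_{t-s}\nabla\cdot\bigl(G_s\,\delta_y\rho_s+\delta_yb_s\,\rho_s^y\bigr)\,ds .
\]
Here $\delta_y\rho_0=\nabla\cdot\bigl(y\int_0^1\rho_0^{\lambda y}d\lambda\bigr)$ and $\|\delta_yb_s\|_{L^\infty}\ls|y|+\|\delta_y\rho_s\|_{\cY}$. By Lemma~\ref{lem:heat}, \eqref{eq:gronwall} and \eqref{eq:conv}, we get $\|\delta_y\rho_t\|_{\cY}\ls|y|\,t^{-1/2}$. This proves the bound on $\nabla b$.

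Passing to the weak limit in the difference quotients, we find
\[
\pa_i\rho_t=P_t\pa_i\rho_0-\int_0^tP_{t-s}\nabla\cdot\bigl(G_s\,\pa_i\rho_s+\pa_ib_s\,\rho_s\bigr)\,ds .
\]
This linear equation for $\pa_i\rho$ has a unique solution in $L^1(0,T';L^p)$, and it can be solved by iteration in $\cB_0$. The term containing $\pa_ib$ is $\ls\int_0^t(t-s)^{-1/2}s^{-1/2}ds\ls1$. Moreover, $\|P_t\pa_i\rho_0\|_0\ls\min\{t^{-1/2},\|\nabla\rho_0\|_0\}$. Both bounds on $\nabla\rho$ follow.

Finally, apply \eqref{eq:duh0} from time $\tau$ to $\rho_{\cdot+h}$ and to $\rho$. The initial difference is $-\nabla\cdot\int_\tau^{\tau+h}J_s\,ds$, and
\[
\|G_{s+h}\rho_{s+h}-G_s\rho_s\|_0\ls\|\rho_{s+h}-\rho_s\|_{\cB_\theta}.
\]
Lemma~\ref{lem:heat} and \eqref{eq:gronwall} give \eqref{eq:time}.
\end{proof}

The next proof uses displacement interpolation in the manner of Loeper \cite{Lo}.

\begin{proposition}\label{prop:stab}
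Given $\rho$ and $M$, there are $\delta_0,R,C>0$ with the following property. Let $\rho_0'$ be as in Proposition~\ref{prop:wp}, with $\delta:=\dw(\rho_0,\rho_0')\le\delta_0$. Then the regular solution $\rho'$ exists on $[0,T']$ and satisfies
\[
\|\cG[\rho_t']\|_{L^\infty}\le R,\qquad\dw(\rho_t,\rho_t')\le C\delta .
\]
\end{proposition}

\begin{proof}
Let $R=1+\max\{C_0M,\sup|G|\}$ and $G'=\cG[\rho']$. Let $T_1\le T'$ be the largest time such that $\rho'$ exists on $[0,T_1]$ with $|G'|\le R$. By Proposition~\ref{prop:wp} and the continuity in time given by \eqref{eq:time}, $T_1$ is well defined and $T_1\ge t_1$. We work on $[0,T_1]$, with the exponent $r$ defined by
\[
\frac1r=\frac12+\frac1{2p}=\frac1{2p'}+\frac1p .
\]

Let $(\varrho_\lambda,u_\lambda)_{\lambda\in[0,1]}$ be the geodesic from $\rho_0'$ to $\rho_0$ and its velocity field. Then $\|u_\lambda\|_{L^2(\varrho_\lambda)}=\delta$, and $\|\varrho_\lambda\|_{L^p}\ls1$ by displacement convexity \cite{Mc}. By H\"older's inequality,
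\[
\rho_0-\rho_0'=-\nabla\cdot j,\qquad j=\int_0^1u_\lambda\varrho_\lambda\,d\lambda,\qquad\|j\|_{L^1\cap L^r}\ls\delta .
\]

Next, convolution maps $W^{-\theta,p'}\times W^{\theta,r}$ into $L^{2p'}$. For $\theta=0$ this is Young's inequality. For $\theta>0$, apply Young's inequality to each Littlewood--Paley block and sum, using $r\le p$. With $y(t)=\|\rho_t-\rho_t'\|_{L^1\cap W^{\theta,r}}$, we therefore have $\|G_t-G_t'\|_{L^{2p'}+L^\infty}\ls y(t)$. By H\"older's inequality again,
\[
\|(G_t-G_t')\rho_t'\|_{L^1\cap L^r}+\|G_t-G_t'\|_{L^2(\rho_t')}\ls y(t).
\]
Subtracting the two formulas \eqref{eq:duh0} and using Lemma~\ref{lem:heat}, we see that $y$ is integrable and
\[
y(t)\ls\delta t^{-\kappa}+\int_0^t(t-s)^{-\kappa}y(s)\,ds .
\]
Hence $y(t)\ls\delta t^{-\kappa}$.

Drive the two associated diffusions by the same Brownian motion, starting from an optimal coupling. Their distance $D(t)$ in $L^2(\Omega)$ satisfies
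\[
D(t)\ls\delta+\int_0^t\bigl(s^{-1/2}D(s)+y(s)\bigr)\,ds,
\]
so $D(t)\ls\delta$.

For $t\ge t_1$, the field $G_t-G_t'$ has Lipschitz constant $\ls1$ and has norm $\ls\delta$ in $L^{2p'}+L^\infty$. Its supremum is therefore at most $1/2$ if $\delta_0$ is small. Then $|G_{T_1}'|\le R-1/2$, which forces $T_1=T'$.
\end{proof}

\section{An intermediate system}\label{sec:inter}

We keep the notation of Section~\ref{sec:lim}. Let $T<T'$ and $0\le\tau\le T'-T$, and suppose that
\[
N:=1+\sup_{\tau\le s\le T'}\|\nabla\rho_s\|_0<\infty .
\]
The intermediate system is the linear equation \eqref{eq:linear} on $[0,T]$, with force $G_{\tau+t}$ and initial datum $\rho_\tau\scrN$. We denote its solution by $\tilde f$ and put $\tilde\rho=\av{\tilde f}$.

\begin{proposition}\label{prop:cons}
For $0<t\le T$,
\[
\|\tilde\rho_t-\rho_{\tau+t}\|_{\cB_\theta}\ls N\e^2t^{-\kappa},\qquad\|\tilde f_t-\tilde\rho_t\scrN\|_0\ls(1+\e N)\,\e t^{-\kappa}.
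\]
If $I:=\int|\nabla\rho_\tau|^2/\rho_\tau$ is finite, then $\dw(\tilde\rho_t,\rho_{\tau+t})\ls(N+\sqrt I)\,\e^2$.
\end{proposition}

\begin{proof}
Shift time so that $\tau=0$. By Lemma~\ref{lem:reg}, $b$ is a gradient field with
\begin{equation}\label{eq:b}
\|\nabla b_t\|_{L^\infty}\ls t^{-1/2},\qquad\|\pa_tb_t\|_{L^\infty}\ls Nt^{-\kappa}.
\end{equation}
Apart from this, we use only the bound $|G|\le R$, the bounds on $\rho_0$, and the fact that $\rho$ solves the \emph{linear} equation with drift $b$. Up to constants, these properties survive mollification of $\Phi$ and $G$, and cut-off and mollification of $\rho_0$. The solutions converge in $L^1$ under these approximations, and the conclusions pass to the limit by lower semicontinuity. We may thus assume that the coefficients are smooth and that $\rho_0\in\mathcal C_c^\infty$.

\emph{Step 1: the equation for the defect.} Define
\[
U=\e^{-1}(\nabla_v+v)\tilde f,\qquad Q=U+\nabla_x\tilde f-b\tilde f .
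\]
Since $\pa_t\tilde\rho+\nabla\cdot\av U=0$, we have
\begin{equation}\label{eq:fick}
\pa_t\tilde\rho+\nabla\cdot\bigl(b\tilde\rho+\av Q\bigr)=\Delta\tilde\rho .
\end{equation}
So $\av Q$ is the defect in Fick's law. The commutators with $\cK$ are
\begin{gather*}
[\cK,\pa_{v_i}+v_i]=-\e^{-1}(\pa_{x_i}-b_i)-\e^{-2}(\pa_{v_i}+v_i),\\
[\cK,\pa_{x_i}]=-\e^{-1}\sum_j\pa_ib_j\,\pa_{v_j},\qquad[\cK,b_i]=\pa_tb_i+\e^{-1}\sum_jv_j\,\pa_jb_i .
\end{gather*}
Because $\nabla b$ is symmetric, they give the closed system
\begin{equation}\label{eq:UQ}
\cK U=-\e^{-2}Q,\qquad\cK Q+\e^{-2}Q=\cK(Q-U)=-(\nabla b)\,U-(\pa_tb)\,\tilde f .
\end{equation}
The initial values are $U_0=0$ and $Q_0=-J_0\scrN$.

\emph{Step 2: the defect is of order $\e^2$.} The propagator of $\cK$ is bounded in $\|\cdot\|_0$, and $\|Q_0\|_0\ls N$. Put $\ell(s)=s^{-1/2}\|U_s\|_0+Ns^{-\kappa}$. By \eqref{eq:b} and \eqref{eq:UQ},
\[
\|Q_t\|_0\ls Ne^{-t/\e^2}+\int_0^te^{-(t-s)/\e^2}\ell(s)\,ds,\qquad\|Q_t-U_t\|_0\ls N+\int_0^t\ell(s)\,ds .
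\]
Adding these and applying Gr\"onwall's lemma gives $\|U_t\|_0\ls N$. Thus $\ell(s)\ls Ns^{-\kappa}$, and by \eqref{eq:conv},
\begin{equation}\label{eq:Q}
\|Q_t\|_0\ls N\bigl(e^{-t/\e^2}+\e^2t^{-\kappa}\bigr).
\end{equation}
By \eqref{eq:fick},
\[
\tilde\rho_t-\rho_t=-\int_0^tP_{t-s}\nabla\cdot\bigl(G_s(\tilde\rho_s-\rho_s)+\av{Q_s}\bigr)\,ds .
\]
The first estimate now follows from Lemma~\ref{lem:heat}, \eqref{eq:gronwall} and \eqref{eq:conv}.

\emph{Step 3: distance to the local Maxwellian.} We have
\[
\pa_{x_i}\tilde f_t=S_t\pa_{x_i}\tilde f_0-\frac1\e\int_0^tS_{t-s}\nabla_v\cdot\bigl(G_s\,\pa_{x_i}\tilde f_s+\pa_ib_s\,\tilde f_s\bigr)\,ds .
\]
In the norm $\|\cdot\|_0$, the first term is $\ls N\le\e Nt^{-1/2}$ for $t\le\e^2$, and it is $\ls t^{-1/2}$ for $t\ge\e^2$ by \eqref{eq:x}. With \eqref{eq:v} and \eqref{eq:b} we obtain $\|\nabla_x\tilde f_t\|_0\ls(1+\e N)t^{-1/2}$. By \eqref{eq:hardy} and the moment bound, $b\tilde f$ obeys the same estimate. Together with \eqref{eq:Q}, this gives $\|U_t\|_0\ls(1+\e N)t^{-\kappa}$. The Gaussian Poincar\'e inequalities in $L^1$ and $L^p$ give $\|\tilde f-\tilde\rho\scrN\|_0\ls\e\|U\|_0$, which proves the second estimate.

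\emph{Step 4: the Wasserstein bound.} The propagator from time $s$ to time $t$ maps $\phi\tilde f_s$ to $\E[\phi(Z_s)\,|\,Z_t]\,\tilde f_t$, where $Z$ is the process \eqref{eq:sde} with law $\tilde f$. It is therefore a contraction for the time-dependent norms $(\iint|\cdot|^2/\tilde f_t)^{1/2}$. In these norms $\tilde f_t$ has size $1$, and $Q_0$ has size $\ls1+\sqrt I$. Repeating Step 2 with these norms, we get
\[
\int_0^T\|w_t\|_{L^2(\tilde\rho_t)}\,dt\le\int_0^T\Bigl(\iint\frac{|Q_t|^2}{\tilde f_t}\Bigr)^{1/2}dt\ls(N+\sqrt I)\,\e^2,\qquad w:=\frac{\av Q}{\tilde\rho}.
\]
By \eqref{eq:fick} and the superposition principle \cite{Tr}, $\tilde\rho$ is the law of a diffusion with drift $b+w$. Couple it with the diffusion with drift $b$, using the same initial point and Brownian motion. Since $\|\nabla b_t\|_{L^\infty}$ is integrable, the distance between the two in $L^2(\Omega)$ is $\ls\int_0^T\|w_t\|_{L^2(\tilde\rho_t)}dt$.
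\end{proof}

\section{The overdamped limit for singular interaction forces}\label{sec:first}

Fix $T'\in(T,T^*)$. By Proposition~\ref{prop:stab}, the solution of \eqref{eq:lim} starting from $\rho_0^\gamma$ exists on $[0,T']$ with a uniformly bounded force. It stays within $C\dw(\rho_0^\gamma,\rho_0)$ of $\rho$. In both theorems we may therefore assume that $\rho_0^\gamma=\rho_0$.

Write $\mu_0=\mu_0^\gamma$ and choose $R=1+\max\{C_0M,\sup|G|\}$. Let $f$ be the solution of the truncated problem with datum $\mu_0$, and let $G_t^\e=\cG_R[\av{f_t}]$.

\begin{lemma}\label{lem:compare}
Let $\tau$, $N$ and $\tilde f$ be as in Section~\ref{sec:inter}, and put $A(t)=\|S_t(\mu_0-\rho_\tau\scrN)\|_{\cX}$. Then
\[
\|f_t-\tilde f_t\|_{\cX}+\|\av{f_t}-\rho_{\tau+t}\|_{\cB_\theta}\ls A(t)+\int_0^t\frac{A(s)}{(t-s)^\kappa}\,ds+N\e^2t^{-\kappa}.
\]
\end{lemma}

\begin{proof}
Since $|G|\le R$, estimate \eqref{eq:force} and Proposition~\ref{prop:cons} give
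\[
\|G_s^\e-G_{\tau+s}\|_{L^\infty}\ls\|\av{f_s}-\rho_{\tau+s}\|_{\cB_\theta}\ls\|f_s-\tilde f_s\|_{\cX}+N\e^2s^{-\kappa}.
\]
Insert this into \eqref{eq:diff}, and use \eqref{eq:gronwall} and \eqref{eq:conv}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:first}]
Let $\e^2\le T'-T$ and take $\tau=\e^2$. Lemma~\ref{lem:reg} gives $N\ls\e^{-1}$ and $\int_0^\tau\|J_s\|_0\,ds\ls\e$. By Lemma~\ref{lem:I},
\[
\mu_0-\rho_\tau\scrN=\nabla_v\cdot\cI\mu_0+\nabla_x\cdot\Bigl(\scrN\int_0^\tau J_s\,ds\Bigr),\qquad\|\cI\mu_0\|_0\ls1 .
\]
For $t\ge\e^2$, \eqref{eq:late} yields $A(t)\ls\e t^{-\kappa}$. For $t\le\e^2$, we have $A(t)\ls1\le\e t^{-\kappa}$. Moreover, \eqref{eq:time} gives $\|\rho_{\tau+t}-\rho_t\|_{\cB_\theta}\ls\e t^{-\kappa}$. Lemma~\ref{lem:compare} and Proposition~\ref{prop:cons} now imply
\begin{equation}\label{eq:firstorder}
\|f_t-\rho_t\scrN\|_0+\|\av{f_t}-\rho_t\|_{\cB_\theta}\ls\e t^{-\kappa}.
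\end{equation}

We next remove the truncation. It is inactive on $[0,t_1]$ by Proposition~\ref{prop:wp}. For $t\in[t_1,T]$, \eqref{eq:firstorder} gives
\[
\|\cG[\av{f_t}]\|_{L^\infty}\le R-1+C\e t_1^{-\kappa},
\]
which is at most $R$ for small $\e$. So $\mu^\gamma=f$ is the regular solution of \eqref{eq:kin} on $[0,T]$, and \eqref{eq:strong1} holds.

Finally, let $(X,V)$ solve \eqref{eq:sde} with force $G^\e$. On the same probability space, let $\bar X$ solve $d\bar X_t=b_t(\bar X_t)\,dt+\sqrt2\,dB_t$ with $\bar X_0=X_0$. Its law is $\rho_t$. By \eqref{eq:kramers},
\[
|X_t-\bar X_t|\le\e|V_t-V_0|+\int_0^t\bigl(\|\nabla b_s\|_{L^\infty}|X_s-\bar X_s|+\|G_s^\e-G_s\|_{L^\infty}\bigr)\,ds .
\]
We have $\E|V_t|^2\ls1$, $\|\nabla b_s\|_{L^\infty}\ls s^{-1/2}$ and $\|G_s^\e-G_s\|_{L^\infty}\ls\e s^{-\kappa}$. Taking norms in $L^2(\Omega)$ and applying Gr\"onwall's lemma gives \eqref{eq:main1}.
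\end{proof}

\section{The second-order estimate}\label{sec:second}

\begin{proof}[Proof of Theorem~\ref{thm:second}]
We keep the notation of Section~\ref{sec:first} and write $m_0=m_0^\gamma$. By the Cauchy--Schwarz inequality, $\|\cdot\|_{L^1}\le\|\cdot\|_*$. Hence \eqref{eq:data2} bounds both $\|\nabla\rho_0\|_0$ and the Fisher information of $\rho_0$. By Lemma~\ref{lem:reg}, we can now take $\tau=0$, with $N+\sqrt I\ls1$.

Set $u=\mu_0-\rho_0\scrN$, $g=\cI\mu_0$ and $g'=\cI(\nabla_x\cdot g)$. The operator $\cI$ commutes with $\nabla_x$. So Lemma~\ref{lem:I} shows that $g$ and $g'$ are bounded in $L^p_H$ and in $\|\cdot\|_*$, and that
\begin{equation}\label{eq:layer}
u=\nabla_v\cdot g,\qquad\nabla_x\cdot g=-\nabla_x\cdot(m_0\scrN)+\nabla_v\cdot g'.
\end{equation}

\emph{Step 1: the strong estimate.} By \eqref{eq:layer},
\[
u=(\nabla_v-\e\nabla_x)\cdot g-\e\nabla_x\cdot(m_0\scrN)+\e\nabla_v\cdot g'.
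\]
We apply \eqref{eq:damp}, \eqref{eq:x} and \eqref{eq:v} to the three terms. For $t\ge2\e^2$ this gives
\[
\|S_tu\|_0\le\|S_{t/2}u\|_0\ls n(t):=e^{-t/(2\e^2)}+\Lambda t^{-1/2}.
\]
Proposition~\ref{prop:smooth} then gives $\|S_tu\|_{\cW}\ls t^{-1/2}n(t)$. On the other hand, $\|S_tu\|_{\cW}\ls1$ by \eqref{eq:v}, \eqref{eq:xprop} and \eqref{eq:vv}. By the interpolation inequality,
\[
A(t)\ls n(t)+n(t)^{1-\theta}\min\{1,t^{-1/2}n(t)\}^\theta\ls e^{-(1-\theta)t/(2\e^2)}+\Lambda t^{-\kappa}.
\]
For the last step, distinguish which of the two terms of $n(t)$ is larger. The final bound also holds for $t\le2\e^2$, where $A(t)\ls1$. Lemma~\ref{lem:compare} and \eqref{eq:conv} now give \eqref{eq:strong2}. In particular,
\[
\int_0^T\|G_t^\e-G_t\|_{L^\infty}\,dt\ls\Lambda .
\]

\emph{Step 2: reduction to a linear problem.} Let $\hat f$ solve \eqref{eq:linear} with force $G$ and datum $\mu_0$, and put $\hat\rho=\av{\hat f}$. Couple the processes \eqref{eq:sde} with forces $G^\e$ and $G$, using the same initial point and Brownian motion. Step 1 and Gr\"onwall's lemma give $\dw(\rho_t^\gamma,\hat\rho_t)\ls\Lambda$. Proposition~\ref{prop:cons} gives $\dw(\tilde\rho_t,\rho_t)\ls\e^2$. It remains to compare $\hat\rho$ and $\tilde\rho$, which come from the same linear equation.

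\emph{Step 3: the initial layer.} Let $X_t^z$ solve \eqref{eq:sde} with force $G$ and initial point $z=(x,v)$. We may assume that $b$ is smooth in $x$, since \eqref{eq:dual} below is stable under mollification. The Jacobians $\Xi=\pa_xX^z$ and $\Theta=\pa_vX^z$ satisfy
\[
\Xi_t=\mathrm{Id}+\int_0^ta(t-s)\nabla b_s\,\Xi_s\,ds,\qquad\Theta_t=\e a(t)\,\mathrm{Id}+\int_0^ta(t-s)\nabla b_s\,\Theta_s\,ds,
\]
where $\nabla b_s$ is evaluated at $X_s^z$. Since $|\nabla b_s|\ls s^{-1/2}$, we get $|\Xi_t-\mathrm{Id}|\ls\sqrt t$ and $|\Theta_t|\ls\e$. The matrix $\Upsilon_t=\Theta_t-\e\,\Xi_t+\e e^{-t/\e^2}\mathrm{Id}$ solves
\[
\Upsilon_t=\int_0^ta(t-s)\nabla b_s\bigl(\Upsilon_s-\e e^{-s/\e^2}\mathrm{Id}\bigr)\,ds .
\]
Hence $|\Upsilon_t|\ls\e\int_0^\infty s^{-1/2}e^{-s/\e^2}ds\ls\e^2$, and
\[
|\Theta_t-\e a(t)\Xi_t|=|\Upsilon_t+\e e^{-t/\e^2}(\Xi_t-\mathrm{Id})|\ls\e^2 .
\]

For $\varphi\in\mathcal C_c^\infty(\R^d)$, put $\psi(z)=\E\varphi(X_t^z)$ and $\Psi(z)=\E|\nabla\varphi(X_t^z)|$. The bounds above give
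\[
|\nabla_x\psi|\ls\Psi,\qquad|\nabla_v\psi|\ls\e\Psi,\qquad|\nabla_v\psi-\e a(t)\nabla_x\psi|\ls\e^2\Psi .
\]
By Jensen's inequality, $\|\Psi\|_{L^2(\rho_0\scrN)}\le\|\nabla\varphi\|_{L^2(\tilde\rho_t)}$. Using \eqref{eq:layer}, we compute
\begin{align*}
\int\varphi\,(\hat\rho_t-\tilde\rho_t)=\iint\psi\,u&=-\iint\bigl(\nabla_v\psi-\e a(t)\nabla_x\psi\bigr)\cdot g\\
&\quad+\e a(t)\iint\bigl(\nabla_x\psi\cdot m_0\scrN-\nabla_v\psi\cdot g'\bigr).
\end{align*}
The Cauchy--Schwarz inequality with weight $\rho_0\scrN$ yields
\begin{equation}\label{eq:dual}
\Bigl|\int\varphi\,(\hat\rho_t-\tilde\rho_t)\Bigr|\ls\Lambda\,\|\nabla\varphi\|_{L^2(\tilde\rho_t)}.
\end{equation}

We conclude by an argument of Peyre \cite{Pe}. By \eqref{eq:dual}, $\hat\rho_t-\tilde\rho_t=-\nabla\cdot(\tilde\rho_tw)$ for some field with $\|w\|_{L^2(\tilde\rho_t)}\ls\Lambda$. The segment $(1-\lambda)\tilde\rho_t+\lambda\hat\rho_t$ dominates $(1-\lambda)\tilde\rho_t$. Its metric speed for $\dw$ is therefore at most $(1-\lambda)^{-1/2}\|w\|_{L^2(\tilde\rho_t)}$. Integrating in $\lambda$ gives $\dw(\hat\rho_t,\tilde\rho_t)\ls\Lambda$, which proves \eqref{eq:main2}.
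\end{proof}

\appendix
\section{Well-posedness for the linear and truncated equations}\label{app}

\begin{proof}[Proof of Proposition~\ref{prop:wp}]
(i) The force $G$ is bounded and acts in the directions of the noise. By Girsanov's theorem, \eqref{eq:sde} has a weak solution that is unique in law, and its time marginals have densities. By the superposition principle \cite{Tr}, every solution of \eqref{eq:linear} in $\mathcal C([0,T'];\cP_2)$ consists of the marginals of such a process. This gives existence and uniqueness. The moment bounds follow from \eqref{eq:sde} and Gr\"onwall's lemma, first for $X$ and then for $V$.

Formula \eqref{eq:duh} is classical for smooth coefficients. In general, approximate $\nabla\Phi$ uniformly and $G$ boundedly almost everywhere. The laws converge in $L^1$ by Girsanov's theorem and Pinsker's inequality. The formula passes to the limit by \eqref{eq:v} with $q=1$.

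The same bound shows that \eqref{eq:duh} has only one solution in $L^\infty(0,T';L^1)$. By Proposition~\ref{prop:smooth}, its Picard iterates converge in $L^\infty(0,T';\cV_\theta)$. Inserting the limit into \eqref{eq:duh} and using \eqref{eq:key}, we obtain
\begin{equation}\label{eq:short}
\|f_t-S_tf_0\|_{\cX}\ls t^{1-\kappa}\|f_0\|_{\cW_\theta}.
\end{equation}
Subtracting two copies of \eqref{eq:duh} gives \eqref{eq:diff}. The iteration with $\theta=0$, which applies to signed data as well, bounds the propagator on $\cV_0$.

(ii) Let $f[G]$ be the solution from (i). By \eqref{eq:diff}, \eqref{eq:gronwall} and \eqref{eq:force},
\[
\bigl\|\cG_R[\av{f_t[G]}]-\cG_R[\av{f_t[G']}]\bigr\|_{L^\infty}\ls\int_0^t(t-s)^{-\kappa}\|G_s-G_s'\|_{L^\infty}\,ds .
\]
For large $\lambda$, the map $G\mapsto\cG_R[\av{f[G]}]$ is thus a contraction on the fields bounded by $R$, in the norm $\sup_te^{-\lambda t}\|G_t\|_{L^\infty}$. By \eqref{eq:short} and Proposition~\ref{prop:smooth},
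\[
\|\cG[\av{f_t}]\|_{L^\infty}\le C_0M+C_{M,R}\,t^{1-\kappa},
\]
which determines $t_1$. A regular solution of \eqref{eq:kin} has a bounded interaction force. It therefore solves the truncated problem for large $R$, and so it is unique.

(iii) The same arguments apply, with Lemma~\ref{lem:heat} in place of Proposition~\ref{prop:smooth}. Suppose that $T^*<\infty$ and that the force is bounded on $[0,T^*)$. Then $\|\rho_t\|_{\cB_\theta}$ and the second moment are bounded there, and the local existence just proved extends $\rho$ beyond $T^*$. This is a contradiction. Finally, \eqref{eq:duh0} and \eqref{eq:force} give
\[
\|\rho_t\|_{\cY}\ls\|\rho_0\|_{\cY}+\int_0^t(t-s)^{-\kappa}\|\rho_s\|_{L^1\cap L^p}\|\rho_s\|_{\cY}\,ds,
\]
with a constant independent of $R$. By \eqref{eq:gronwall}, a bound on $\|\rho_t\|_{L^p}$ therefore implies a bound on the force.
\end{proof}

\begin{thebibliography}{99}
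\bibitem{BL} J.~Bergh and J.~L\"ofstr\"om, \emph{Interpolation Spaces: An Introduction}, Springer, 1976.
\bibitem{Bl} A.~Blaustein, Diffusive limit of the Vlasov--Poisson--Fokker--Planck model: quantitative and strong convergence results, \emph{SIAM J. Math. Anal.} 55 (2023); arXiv:2210.10396.
\bibitem{Ch} T.~Chaub, Local well-posedness for a class of singular Vlasov equations, arXiv:2202.07287.
\bibitem{CJe} Y.-P.~Choi and I.-J.~Jeong, Well-posedness and singularity formation for Vlasov--Riesz system, arXiv:2201.12988.
\bibitem{CJu} Y.-P.~Choi and J.~Jung, A unified relative entropy framework for macroscopic limits of Vlasov--Fokker--Planck equations, arXiv:2510.17455.
\bibitem{CT} Y.-P.~Choi and O.~Tse, Quantified overdamped limit for kinetic Vlasov--Fokker--Planck equations with singular interaction forces, \emph{J. Differential Equations} 330 (2022). Theorem numbers refer to the arXiv version of December 2020.
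\bibitem{DLPS} M.~H.~Duong, A.~Lamacz, M.~A.~Peletier and U.~Sharma, Variational approach to coarse-graining of generalized gradient flows, \emph{Calc. Var. Partial Differential Equations} 56 (2017).
\bibitem{EM} N.~El Ghani and N.~Masmoudi, Diffusion limit of the Vlasov--Poisson--Fokker--Planck system, \emph{Commun. Math. Sci.} 8 (2010).
\bibitem{Go} T.~Goudon, Hydrodynamic limit for the Vlasov--Poisson--Fokker--Planck system: analysis of the two-dimensional case, \emph{Math. Models Methods Appl. Sci.} 15 (2005).
\bibitem{GW} A.~Guillin and F.-Y.~Wang, Degenerate Fokker--Planck equations: Bismut formula, gradient estimate and Harnack inequality, \emph{J. Differential Equations} 253 (2012).
\bibitem{HR} D.~Han-Kwan and F.~Rousset, Quasineutral limit for Vlasov--Poisson with Penrose stable data, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 49 (2016).
\bibitem{He} D.~Henry, \emph{Geometric Theory of Semilinear Parabolic Equations}, Lecture Notes in Math. 840, Springer, 1981.
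\bibitem{HeR} M.~Herda and L.~M.~Rodrigues, Large-time behavior of solutions to Vlasov--Poisson--Fokker--Planck equations: from evanescent collisions to diffusive limit, \emph{J. Stat. Phys.} 170 (2018).
\bibitem{Kr} H.~A.~Kramers, Brownian motion in a field of force and the diffusion model of chemical reactions, \emph{Physica} 7 (1940).
\bibitem{Lo} G.~Loeper, Uniqueness of the solution to the Vlasov--Poisson system with bounded density, \emph{J. Math. Pures Appl.} 86 (2006).
\bibitem{Mc} R.~J.~McCann, A convexity principle for interacting gases, \emph{Adv. Math.} 128 (1997).
\bibitem{Pe} R.~Peyre, Comparison between $W_2$ distance and $\dot H^{-1}$ norm, and localization of Wasserstein distance, \emph{ESAIM Control Optim. Calc. Var.} 24 (2018).
\bibitem{PS} F.~Poupaud and J.~Soler, Parabolic limit and stability of the Vlasov--Fokker--Planck system, \emph{Math. Models Methods Appl. Sci.} 10 (2000).
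\bibitem{Tr} D.~Trevisan, Well-posedness of multidimensional diffusion processes with weakly differentiable coefficients, \emph{Electron. J. Probab.} 21 (2016).
\bibitem{Vi} C.~Villani, Hypocoercivity, \emph{Mem. Amer. Math. Soc.} 202 (2009).
\bibitem{Wa} F.-Y.~Wang, Integration by parts formula and shift Harnack inequality for stochastic equations, \emph{Ann. Probab.} 42 (2014).
\bibitem{Zh} M.~Zhong, Diffusion limit and the optimal convergence rate of the Vlasov--Poisson--Fokker--Planck system, arXiv:2208.03746.
\end{thebibliography}

\end{document}
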